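\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}
\def\A{\mathsf{A}}
\def\tA{\widetilde{\mathsf{A}}}

\begin{document}

\title[Borel summability of WKB solutions]{A direct proof of the Borel summability of WKB solutions\\ of Schr\"odinger-type differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nemes states that the WKB solutions of a class of Schr\"odinger-type equations with a large parameter are Borel summable, uniformly in unbounded domains of the independent variable. We give a short proof of this theorem in its full form. The Borel transforms are written down as explicit series of integrals, and a single estimate shows that these series converge in the whole of the required half-strip. Neither Gevrey estimates for the WKB coefficients nor a process of analytic continuation is needed. The estimate also improves the exponential bound on the Borel transforms to one of the form $\exp(C\sqrt{|t|})$.
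\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the differential equation
\begin{equation}\label{Eq}
\frac{\d^2 W(u,\xi)}{\d\xi^2}=\left(u^2+u\phi(\xi)+\psi(\xi)\right)W(u,\xi),
\end{equation}
in which $u$ is a large complex parameter and $\phi$, $\psi$ are analytic functions that do not depend on $u$. Away from the zeros of $f_0$, the Liouville transformation $\xi=\int^z f_0^{1/2}$, $W=f_0^{1/4}w$ reduces any equation $w''=(u^2f_0(z)+uf_1(z)+f_2(z))w$ to this form. The WKB solutions of \eqref{Eq} are the formal, and usually divergent, expansions
\[
\exp\!\left(\pm u\xi\pm\frac12\int^\xi\phi(t)\d t\right)\left(1+\sum_{n=1}^\infty\frac{\A_n^\pm(\xi)}{u^n}\right).
\]

Borel summation of these expansions is the basis of the exact WKB method of Voros \cite{Voros}. Dunster, Lutz and Sch\"afke \cite{DLS} proved summability when $\phi\equiv0$, and Nemes \cite{Nemes1} extended their result to \eqref{Eq} under weaker decay assumptions. His proof has two stages. An induction involving all derivatives of the $\A_n^\pm$ first shows that the Borel series converges in a disc. Its sum is then continued to a half-strip by solving a family of fixed point problems and matching their solutions. A second proof \cite{Nemes2}, which covers higher-order equations, derives Gevrey bounds for the coefficients and for the remainders and then inverts the Laplace transform. Nikolaev \cite{Nikolaev} treats more general second-order equations through the Riccati equation, which becomes a non-linear convolution equation in the Borel plane.

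Our aim is to prove the main theorem of \cite{Nemes1} by exhibiting the Borel transform directly. The starting point is classical: we iterate a Volterra equation of the type used in Liouville--Green theory \cite[Ch.~6]{Olver} and regard each iterate as a Laplace integral. On the real line, such representations of the Jost solution are the transformation operators of scattering theory; see Marchenko \cite[Ch.~3]{Marchenko} for $\phi\equiv0$, and Jaulent and Jean \cite{JJ} for potentials depending linearly on $u$. Takasaki \cite{Takasaki} brought the scattering point of view into exact WKB analysis. The closest precedent known to us is the work of Giller \cite{Giller} (see also \cite{GM}), who transformed the Fr\"oman--Fr\"oman series term by term to obtain a convergent expansion of the Borel transform for polynomial potentials with $\phi\equiv0$. What we add is the form \eqref{Fn} of the terms and its estimate. In this form, one monotonicity observation deals with complex values of the Borel variable, with a non-integrable $\phi$, and with uniformity in $\xi$.

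We now recall the setting of \cite{Nemes1}. The functions $\phi$ and $\psi$ are analytic in a domain $\Delta$, and at least one of the following holds with some constants $c,\rho>0$.

\begin{condition}\label{cond1}
Throughout $\Delta$,
\[
|\phi(\xi)|,\ |\psi(\xi)|\le\frac{c}{1+|\xi|^{1+\rho}}.
\]
\end{condition}

\begin{condition}\label{cond2}
Throughout $\Delta$,
\[
|\phi(\xi)|\le\frac{c}{1+|\xi|^{1/2+\rho}}\quad\text{and}\quad|\phi'(\xi)|,\ |\psi(\xi)|\le\frac{c}{1+|\xi|^{1+\rho}}.
\]
\end{condition}

Given $d>0$, let $\Gamma^\pm(d)$ be any non-empty subdomains of $\Delta$ such that, for every $\xi\in\Gamma^\pm(d)$,
\begin{enumerate}[(i)]
\item the open disc with centre $\xi$ and radius $d$ lies in $\Delta$;
\item $\xi\mp x\in\Gamma^\pm(d)$ for all $x>0$.
\end{enumerate}
The domain $\Delta$ may be spread over several sheets. In that case, the discs centred on the half-line in (ii) fit together into a copy of a planar half-strip, and the translates of $\xi$ used below are taken in this half-strip.

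Let $\mathscr{P}(\mp\infty,\xi)$ be the horizontal half-line running from $\mp\infty$ to $\xi$. The WKB coefficients are normalised by $\A_0^\pm=1$ and
\begin{equation}\label{Arec}
\A_{n+1}^\pm(\xi)=-\frac12\phi(\xi)\A_n^\pm(\xi)\mp\frac12\frac{\d\A_n^\pm(\xi)}{\d\xi}\mp\frac12\int_{\mathscr{P}(\mp\infty,\xi)}\left(\frac14\phi^2(t)\mp\frac12\phi'(t)-\psi(t)\right)\A_n^\pm(t)\d t
\end{equation}
for $n\ge0$; the convergence of these integrals will be part of the proof. Lastly, put
\[
B(r)=\{t:|t|<r\},\qquad U(r)=B(r)\cup\{t:\Re t>0,\ |\Im t|<r\}
\]
and
\[
m^\pm(\xi)=\max\left(1,\mp\operatorname{sgn}(\Re\xi)|\Re\xi|^\rho\right).
\]
The result to be proved is \cite[Theorem 1.1]{Nemes1}.

\begin{theorem}\label{thm1}
Let $d>0$, and assume Condition \ref{cond1} or \ref{cond2}. There are analytic functions $F^\pm(t,\xi)$ on $U(2d)\times\Gamma^\pm(d)$ with the following properties.
\begin{enumerate}[\rm(a)]
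\item Given $\sigma>0$ and $0<r<d$, there are constants $K^\pm=K^\pm(\sigma,r)$ such that
\begin{equation}\label{Borelbound}
|F^\pm(t,\xi)|\le K^\pm\frac{\e^{\sigma\Re t}}{m^\pm(\xi)}\quad\text{on } U(2r)\times\Gamma^\pm(d).
\end{equation}
\item The Laplace transforms
\begin{equation}\label{Laplace}
\eta^\pm(u,\xi)=\int_0^{+\infty}\e^{-ut}F^\pm(t,\xi)\d t
\end{equation}
are analytic in $\{u:\Re u>0\}\times\Gamma^\pm(d)$ and tend to $0$ as $\Re\xi\to\mp\infty$. For any choice of the primitive of $\phi$, the functions
\[
W^\pm(u,\xi)=\exp\!\left(\pm u\xi\pm\frac12\int^\xi\phi(t)\d t\right)\left(1+\eta^\pm(u,\xi)\right)
\]
solve \eqref{Eq}.
\item On $B(2d)\times\Gamma^\pm(d)$, we have the convergent expansions
\[
F^\pm(t,\xi)=\sum_{n=0}^\infty\frac{\A_{n+1}^\pm(\xi)}{n!}t^n.
\]
\item For every $\sigma>0$,
\[
\eta^\pm(u,\xi)\sim\sum_{n=1}^\infty\frac{\A_n^\pm(\xi)}{u^n}
\]
as $|u|\to+\infty$ in $\Re u>\sigma$, and hence in closed subsectors of $|\arg u|<\frac\pi2$, uniformly for $\xi\in\Gamma^\pm(d)$.
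\end{enumerate}
\end{theorem}

\paragraph{\emph{Remarks.}}
\begin{enumerate}[(i)]
\item We shall obtain more than \eqref{Borelbound}: the factor $\e^{\sigma\Re t}$ may be replaced by $\exp(C\sqrt{|t|})$, with $C$ independent of $t$ and $\xi$ (Theorem \ref{thm2}).
\item No result from the works cited above is used. Besides elementary facts on analytic functions, the proof needs only the Cauchy--Schwarz inequality and Fubini's theorem.
\end{enumerate}

The paper is arranged as follows. In Section \ref{Section2}, we define and estimate the Borel transforms, which proves (a). Part (b) is verified in Section \ref{Section3}, and parts (c) and (d) in Section \ref{Section4}. Section \ref{Section5} contains a brief discussion.

\section{Construction of the Borel transforms}\label{Section2}

In this section, we write down the Borel transforms and prove the one estimate on which the theorem rests. Replacing $\phi(\xi)$, $\psi(\xi)$ and $W(u,\xi)$ by $\phi(-\xi)$, $\psi(-\xi)$ and $W(u,-\xi)$ preserves \eqref{Eq} and both conditions, and interchanges the upper and lower signs in \eqref{Arec} and in Theorem \ref{thm1}. We therefore treat only the lower signs, omit the superscripts, and write $\Gamma=\Gamma^-(d)$.

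The substitution $W=\exp(-u\xi-\frac12\int^\xi\phi)\,y$ turns \eqref{Eq} into
\begin{equation}\label{yeq}
y''-(2u+\phi)y'=qy,\qquad\text{where}\quad q=\psi+\tfrac12\phi'-\tfrac14\phi^2.
\end{equation}
Integrating along the segment from $\zeta$ to $\zeta'$, define
\[
k(\zeta,\zeta')=q(\zeta')\exp\!\left(-\int_\zeta^{\zeta'}\phi(w)\d w\right).
\]
Variation of constants suggests that we solve
\begin{equation}\label{Volterra}
y(\xi)=1+\int_0^{+\infty}\!\!\int_0^{+\infty}\e^{-2ub}\,k(\xi+a,\xi+a+b)\,y(\xi+a+b)\,\d b\,\d a.
\end{equation}
The terms of the Neumann series of this equation are $y_0=1$ and
\begin{equation}\label{yn}
y_n(u,\xi)=\int_{S_n}\int_{S_n}\e^{-2ub_n}\prod_{j=1}^n k(\xi+a_j+b_{j-1},\,\xi+a_j+b_j)\,\d\mathbf{a}\,\d\mathbf{b}\qquad(n\ge1),
\end{equation}
where $S_n=\{\mathbf{a}\in\mathbb{R}^n:0<a_1<\dots<a_n\}$ and $b_0=0$. (These steps are justified in Section \ref{Section3}.) The parameter $u$ occurs only in $\e^{-2ub_n}$. We therefore put $b_j=\frac12s_jt$, where
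\[
0=s_0<s_1<\dots<s_{n-1}<s_n=1.
\]
The points $\mathbf{s}=(s_1,\dots,s_{n-1})$ fill a simplex $T_n$ of volume $1/(n-1)!$, and $\d\mathbf{b}=\frac12(t/2)^{n-1}\d\mathbf{s}\,\d t$. Thus $y_n$ appears as the Laplace transform of
\begin{equation}\label{Fn}
F_n(t,\xi)=\frac12\left(\frac t2\right)^{n-1}\int_{T_n}\int_{S_n}\prod_{j=1}^n k\left(\xi+a_j+\tfrac12s_{j-1}t,\,\xi+a_j+\tfrac12s_jt\right)\d\mathbf{a}\,\d\mathbf{s},
\end{equation}
the integration over $T_n$ being absent when $n=1$. We take \eqref{Fn} as a definition, for complex as well as real $t$. To estimate it, we need the hypotheses in the following form.

\begin{lemma}\label{lemma1}
For each $0<r<d$, there is a constant $M>0$ such that, with $g(x)=M(1+|x|)^{-1-\rho}$,
\[
|\phi(\xi+\eps)|^2,\ |q(\xi+\eps)|\le g(\Re\xi)\qquad(\xi\in\Gamma,\ |\eps|\le r).
\]
\end{lemma}

\begin{proof}
If $\xi\in\Gamma$ and $|\eps|<d$, then $\xi+\eps\in\Delta$ and $1+|\Re\xi|\le(1+d)(1+|\xi+\eps|)$. Hence, under either condition, $\phi^2$ and $\psi$ are $\O((1+|\Re\xi|)^{-1-\rho})$ at $\xi+\eps$, uniformly in $\xi$ and $\eps$. Under Condition \ref{cond2}, so is $\phi'$. Under Condition \ref{cond1}, so is $\phi$, and Cauchy's inequality on discs of radius $d-r$ gives the same estimate for $\phi'$ when $|\eps|\le r$.
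\end{proof}

\begin{theorem}\label{thm2}
The series $F=\sum_{n\ge1}F_n$ converges to an analytic function on $U(2d)\times\Gamma$. Let $0<r<d$, let $g$ be as in Lemma \ref{lemma1}, and put $Q=Q(\xi)=\int_{\Re\xi}^{+\infty}g(x)\d x$. Then
\begin{equation}\label{mainbound}
|F(t,\xi)|\le\tfrac12\e^{cr}\,Q\exp\!\left(3\sqrt{Q|t|/2}\right)\quad\text{on } U(2r)\times\Gamma.
\end{equation}
The same bound holds for the series in which all factors in \eqref{Fn} are replaced by their absolute values.
\end{theorem}

\begin{proof}
Let $(t,\xi)\in U(2r)\times\Gamma$, and write
\[
\tfrac12t=\tau+\eps,\qquad\text{where}\quad\tau=\tfrac12\max(\Re t,0)\quad\text{and}\quad|\eps|<r.
\]
For $\mathbf{a}\in S_n$ and $\mathbf{s}\in T_n$, define two functions on $(0,1]$ by
\[
\zeta(\theta)=\xi+a_j+\tfrac12\theta t,\qquad x(\theta)=\Re\xi+a_j+\theta\tau\qquad(s_{j-1}<\theta\le s_j,\ 1\le j\le n).
\]
The product in \eqref{Fn} is then
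\begin{equation}\label{product}
q(\zeta(s_1))\cdots q(\zeta(s_n))\exp\!\left(-\frac t2\int_0^1\phi(\zeta(\theta))\d\theta\right).
\end{equation}
The point $\zeta(\theta)$ differs by $\theta\eps$ from $\xi+a_j+\theta\tau$, which belongs to $\Gamma$ and has real part $x(\theta)$. So \eqref{product} is well defined, and Lemma \ref{lemma1} gives
\[
|\phi(\zeta(\theta))|^2,\ |q(\zeta(\theta))|\le g(x(\theta)).
\]

The key observation is that \emph{$x(\theta)$ is non-decreasing}: it starts to the right of $\Re\xi$, has slope $\tau$, and jumps only upwards. We use this twice. First, it shows that $\tau\int_0^1g(x(\theta))\d\theta\le Q$. Since $|t|/2\le r+\tau$ and $|\phi|\le c$, the Cauchy--Schwarz inequality bounds the modulus of the exponent in \eqref{product} by
\[
cr+\tau\int_0^1\sqrt{g(x(\theta))}\,\d\theta\le cr+\sqrt{Q\tau}\le cr+\sqrt{Q|t|/2}.
\]
Secondly, for fixed $\mathbf{s}$, the change of variables from $a_j$ to $x_j=x(s_j)$ is a translation which maps $S_n$ into the region $\Re\xi<x_1<\dots<x_n$. Consequently,
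\[
\int_{S_n}|q(\zeta(s_1))\cdots q(\zeta(s_n))|\,\d\mathbf{a}\le\int_{\Re\xi<x_1<\dots<x_n}g(x_1)\cdots g(x_n)\,\d\mathbf{x}=\frac{Q^n}{n!}.
\]
Integrating over $T_n$ and writing $X=Q|t|/2$, we arrive at
\begin{equation}\label{Fnbound}
|F_n(t,\xi)|\le\tfrac12\e^{cr}\,Q\,\e^{\sqrt X}\frac{X^{n-1}}{n!\,(n-1)!}.
\end{equation}
As $\sum_{n\ge0}X^n/n!^2\le\big(\sum_{n\ge0}X^{n/2}/n!\big)^2=\e^{2\sqrt X}$, this proves \eqref{mainbound} and the last assertion.

The integrand \eqref{product} is analytic in $(t,\xi)$, and on compact subsets of $U(2r)\times\Gamma$ it is dominated by a constant multiple of $\prod_j(1+a_j)^{-1-\rho}$. Hence each $F_n$ is analytic there. By \eqref{Fnbound}, the series converges locally uniformly. Since $r<d$ is arbitrary, $F$ is analytic in $U(2d)\times\Gamma$.
\end{proof}

Part (a) of Theorem \ref{thm1} follows at once. Indeed, on $U(2r)\times\Gamma$,
\[
Q(\xi)\le\frac{2M}{\rho\,m(\xi)}\le\frac{2M}{\rho},\qquad3\sqrt{Q|t|/2}\le\sigma|t|+\frac{9Q}{8\sigma},\qquad|t|\le\Re t+4r,
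\]
so \eqref{mainbound} implies \eqref{Borelbound} with
\begin{equation}\label{Kdef}
K=\frac M\rho\exp\!\left(cr+4\sigma r+\frac{9M}{4\rho\sigma}\right).
\end{equation}

\section{The exact solutions}\label{Section3}

In this section, we prove part (b). Define $\eta$ by \eqref{Laplace}. Because \eqref{Borelbound} holds for every $\sigma>0$, the function $\eta$ is analytic in $\{u:\Re u>0\}\times\Gamma$, and for fixed $u$ it is $\O(1/m(\xi))$. In particular, it is bounded on $\Gamma$ and tends to $0$ as $\Re\xi\to+\infty$. It remains to check that $y=1+\eta$ satisfies \eqref{yeq}.

Fix $u$ with $\Re u>0$. By the last assertion of Theorem \ref{thm2}, the series of the Laplace transforms of the $F_n$ converges even when absolute values are taken inside all the integrals. We may therefore rearrange the sums and integrals freely. Reversing the substitution $b_j=\frac12s_jt$ gives $y=\sum_{n\ge0}y_n$, with $y_n$ as in \eqref{yn}. In that formula, put $a=a_1$, $b=b_1$, and take $a_j-a$, $b_j-b$ $(2\le j\le n)$ as the other variables. This yields
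\[
y_n(u,\xi)=\int_0^{+\infty}\!\!\int_0^{+\infty}\e^{-2ub}\,k(\xi+a,\xi+a+b)\,y_{n-1}(u,\xi+a+b)\,\d b\,\d a,
\]
and summation over $n\ge1$ shows that $y$ satisfies \eqref{Volterra}.

Along a horizontal half-line in $\Gamma$, put $E(\xi)=\exp(2u\xi+\int^\xi\phi)$. Then \eqref{Volterra} reads
\[
y(\xi)=1+\int_\xi^{+\infty}v(w)\d w,\qquad\text{where}\quad v(\xi)=E(\xi)\int_\xi^{+\infty}\frac{q(w)y(w)}{E(w)}\d w.
\]
The last integral converges for every $\xi$, since $qy$ is bounded and $\phi\to0$ along the half-line. Differentiating along the half-line, we find that $y'=-v$ and $v'=(2u+\phi)v-qy$. As $y$ is analytic, these two relations give \eqref{yeq}.

\section{The asymptotic expansions}\label{Section4}

In this section, we prove parts (c) and (d). Let $\tA_0=1$ and $\tA_n(\xi)=\partial_t^{n-1}F(0,\xi)$ for $n\ge1$. We first establish both statements with $\tA_n$ in place of $\A_n$. For (c), there is nothing to prove, because $F$ is analytic in $B(2d)\times\Gamma$.

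Fix $0<r<d$ and $\sigma>0$. The open disc of radius $2r$ about any $t\ge0$ lies in $U(2r)$, so \eqref{Borelbound} and Cauchy's inequality give
\begin{equation}\label{derivbound}
|\partial_t^NF(t,\xi)|\le K\frac{\e^{\sigma(t+2r)}}{m(\xi)}\frac{N!}{(2r)^N}\qquad(t\ge0,\ \xi\in\Gamma,\ N\ge0).
\end{equation}
For $N\ge1$ and $\Re u>\sigma$, we integrate \eqref{Laplace} by parts $N$ times and obtain
\begin{equation}\label{remainder}
\begin{split}
\left|\eta(u,\xi)-\sum_{n=1}^{N-1}\frac{\tA_n(\xi)}{u^n}\right|&=\frac1{|u|^N}\left|\tA_N(\xi)+\int_0^{+\infty}\e^{-ut}\partial_t^NF(t,\xi)\d t\right|\\
&\le\frac{K\e^{2\sigma r}}{m(\xi)}\left(\frac{2r}N+\frac1{\Re u-\sigma}\right)\frac{N!}{(2r|u|)^N}.
\end{split}
\end{equation}
Applied with $\sigma/2$ in place of $\sigma$, this is the uniform expansion (d).

To finish, we show that $\tA_n=\A_n$. By Cauchy's formula, a uniform asymptotic expansion of functions analytic in $\Gamma$ may be differentiated term by term in $\xi$. Substituting $y\sim\sum_{n\ge0}\tA_nu^{-n}$ into \eqref{yeq} and comparing coefficients gives $2\tA_{n+1}'=\tA_n''-\phi\tA_n'-q\tA_n$, that is,
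\begin{equation}\label{diffrec}
\left(2\tA_{n+1}-\tA_n'+\phi\tA_n\right)'=\left(\tfrac14\phi^2+\tfrac12\phi'-\psi\right)\tA_n\qquad(n\ge0).
\end{equation}
By \eqref{derivbound}, $\tA_n=\O(1/m(\xi))$ for $n\ge1$. The domain $\Gamma$ contains a disc about any given point $\xi$, together with all its translates to the right. Hence Cauchy's inequality shows that $\tA_n'(\xi+x)\to0$ as $x\to+\infty$. Since $\phi(\xi+x)\to0$ as well, the bracket on the left of \eqref{diffrec} vanishes at the infinite end of $\mathscr{P}(+\infty,\xi)$, for every $n\ge0$. Integrating \eqref{diffrec} along this path, we see that the integral in \eqref{Arec}, formed with $\tA_n$, converges and that the $\tA_n$ satisfy \eqref{Arec}. Therefore $\tA_n=\A_n$ for all $n$, and the proof of Theorem \ref{thm1} is complete.\qed

\section{Discussion}\label{Section5}

The proofs in \cite{Nemes1,Nemes2} start from the recurrence \eqref{Arec}. Each step of it costs a derivative, so all derivatives of all the coefficients have to be controlled before the Borel transform can be defined. The series \eqref{Fn} involves no repeated differentiation. It evaluates $\phi$ and $q$ only in the half-strip $\xi+U(d)$, which explains the domain $U(2d)$ and makes a separate continuation step unnecessary. The Gevrey bounds become a consequence: they are the case $t=0$ of \eqref{derivbound}.

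Under Condition \ref{cond2}, the integral of $\phi$ along a half-line may diverge. This causes no difficulty, because the $n$ segments over which $\phi$ is integrated in \eqref{Fn} have total length $|t|/2$ and the corresponding ranges of $x(\theta)$ do not overlap. Square integrability of $\phi$ then suffices, and it gives a bound that is independent of $n$.

Finally, \eqref{Kdef} and \eqref{remainder} provide an explicit error bound of the same type as \cite[Theorem 1.2]{Nemes1}, with different constants. We have not revisited that theorem or the factorial series of \cite[Theorem 1.3]{Nemes1}.

\end{document}
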